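\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\begin{document}

\begin{center}
{\Large\bf Atmospheric Neutrinos as a Matter-Independent\\[2mm] Probe of CPT Violation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the $\nu_\mu$ and $\bar\nu_\mu$ survival probabilities obey an exact sum rule if CPT is conserved. A fixed alternating sum of their differences, taken at $\delta m^2L/4E=\pi/4,\,3\pi/4,\dots$, vanishes for any number of flavours, any mixing angles and phases, either mass ordering and any density profile. A CPT-odd coupling $\delta b$ violates the rule at first order. We prove that, apart from a normalisation condition, this is the only linear test of its kind. We construct an event weight which evaluates the sum with an exponentially small threshold error and a nearly minimal worst-case variance. For an idealised charge-identifying detector with an effective exposure of $X$ kT-yr, we estimate a statistical error on $\delta b$ of $(4\mbox{--}11)\times10^{-23}\,{\rm GeV}/\sqrt X$. The asymmetry which matter induces in the survival channel biases the result by less than $3\times10^{-26}$ GeV, whatever the profile.\\[2mm]
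PACS numbers : 11.30.Er, 11.30.Cp, 14.60.Pq
\end{abstract}

\section{Introduction}

Local, Lorentz invariant quantum field theories conserve CPT, and an interacting theory cannot lose this symmetry without losing Lorentz invariance as well \cite{green}. A claim of CPT violation (CPTV) would therefore have to meet a very high standard of evidence. It would be best supported by a quantity which the CPT conserving theory forces to vanish, for all values of its parameters and in any environment.

Neutrino oscillations are sensitive to the CPT-odd couplings of Refs.~\cite{coll,cole}. Barger {\it et al.} \cite{barg} proposed to look for them by comparing $\nu_\mu$ and $\bar\nu_\mu$ survival. Datta, Gandhi, Mehta and Uma Sankar \cite{datta} applied this comparison to atmospheric neutrinos in a magnetized calorimeter. Working with two flavours in vacuum, and with a CPT-odd matrix $b$ aligned with the mass matrix, they found that an eigenvalue difference $\delta b>3\times10^{-23}$ GeV could be detected.

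Searches have since been made by Super-Kamiokande \cite{sk}, IceCube \cite{ic} and KM3NeT \cite{orca}. IceCube obtains $|{\rm Re}\,b_{\mu\tau}|<2.0\times10^{-24}$ GeV at 90\% C.L., which at maximal mixing means $|\delta b|<4.0\times10^{-24}$ GeV. Astrophysical flavour ratios can reach smaller couplings \cite{astro}, but they depend on the source composition and are blind to a $b$ which commutes with the mass matrix. Three-flavour simulations of an iron calorimeter are given in \cite{chat,sahoo}.

With $\theta_{13}$ now known to be sizeable, a difference between the two survival probabilities no longer signals CPTV by itself. The Earth produces large differences at multi-GeV energies \cite{large}. This extrinsic CPTV has been calculated in terms of the density profile \cite{ohl}, and the three-flavour analyses above account for it by fitting within a model of the Earth and of the mixing. For CP violation in the appearance channel, a separation of genuine and matter-induced parts at constant density was given in \cite{bern}. We know of no relation between the two survival probabilities at finite energies which is exact and independent of the profile.

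We derive such a relation here, determine all linear relations of this type, and calculate the statistical cost of using them. Several ingredients are known. The interference of a $\mu\tau$ coupling with the mass term at high energy is familiar from \cite{barg,highE}. A Fourier analysis in $1/E$ was used for tomography, in the limit of weak matter effects, in \cite{tomo}. The interpolation formula we need is due to M.~Riesz \cite{boas}. Our contribution is the sum rule which follows to all orders in the matter potential, its uniqueness, and its use as an estimator of $\delta b$.

\section{CPT Violation in $\nu$ Propagation}

We consider the CPT-odd term $\bar\nu_L^\alpha b^\mu_{\alpha\beta}\gamma_\mu\nu_L^\beta$ with any number of flavours. Along a path of length $L$, neutrinos and antineutrinos evolve with
\begin{equation}
H=\frac{m^2}{2E}+V(t)+b,\qquad \bar H=\frac{m^{2*}}{2E}-V^*(t)-b^* ,
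\end{equation}
where $b=b^0-\hat n\cdot\vec b$ for the direction of flight $\hat n$. The Hermitian matrices $b$ and $m^2$ are unrelated. We ask only that the potential $V(t)$ be Hermitian and integrable, with $V_{\mu\alpha}=0$ for $\alpha\ne\mu$. This covers the standard potential for any density profile. It also covers sterile neutrinos and those non-standard interactions which conserve muon flavour. Absorption is neglected.

Let $\Delta$ be any number not smaller than $m^2_{\max}-m^2_{\min}$. After subtracting a multiple of the identity we can write $m^2=\Delta\,M$, with operator norm $\|M\|\le1/2$. Put $s=t/L$, and let $S(u)$ be the solution at $s=1$ of
\begin{equation}
i\,\partial_sS=\big[\,uM+L\,(V+b)\,\big]S,\qquad S|_{s=0}=1 .
\label{evol}
\end{equation}
For neutrinos $u=\Delta L/2E$. The complex conjugate of the antineutrino equation is again Eq.~(\ref{evol}), with $u=-\Delta L/2E$. Both survival probabilities are thus values of the single function $P(u)=|S_{\mu\mu}(u)|^2$, and their difference is
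\begin{equation}
D(u)\equiv{\rm P}_{\mu\mu}-{\rm P}_{\bar\mu\bar\mu}=P(u)-P(-u).
\end{equation}
In the setting of \cite{datta}, with $\Delta=\delta m^2$, one has $D=-\sin^22\theta\,\sin u\,\sin(\delta b\,L)$.

The solution of Eq.~(\ref{evol}) is entire in $u$. For complex $u$ a state evolves according to $\partial_s\|\psi\|^2=2\,{\rm Im}\,u\,\langle\psi,M\psi\rangle$, so $\|S(u)\|\le e^{|{\rm Im}\,u|/2}$. The continuation $P(u)=S_{\mu\mu}(u)\,[S_{\mu\mu}(u^*)]^*$ therefore satisfies
\begin{equation}
|P(u)|\le e^{|{\rm Im}\,u|}
\label{type}
\end{equation}
for every $V$ and $b$. We write $\B_\tau$ for the entire functions of exponential type at most $\tau$ which are bounded on the real axis. Then $P\in\B_1$, and the same is true of every transition probability.

We use the Paley--Wiener theorem \cite{boas}: an entire function of type $\tau$ which is square integrable on the real axis has its Fourier transform supported in $[-\tau,\tau]$. It has the following consequence. Let $w$ be a finite real measure on the real axis, and let $F(\omega)=\int e^{i\omega u}dw(u)$. Then, for all $f\in\B_1$,
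\begin{equation}
F(\omega)=\alpha+i\gamma\omega\ \mbox{ on }[-1,1]
\quad\Longrightarrow\quad
\int f\,dw=\alpha f(0)+\gamma f'(0).
\label{lemma}
\end{equation}
Indeed, for $0<a<1$ the function $f_a(u)=f((1-a)u)\,[\sin(au/2)/(au/2)]^2$ has type at most 1 and is square integrable. Hence $f_a(u)=\int_{-1}^1g(\omega)e^{i\omega u}d\omega$ for some square integrable $g$, and $\int f_a\,dw=\int_{-1}^1gF\,d\omega=\alpha f_a(0)+\gamma f_a'(0)$. Dominated convergence as $a\to0$ gives Eq.~(\ref{lemma}).

\medskip
{\bf The sum rule :} Give $w$ the masses $\pm4(-1)^k/[\pi^2(2k+1)^2]$ at the points $\pm(2k+1)\pi/2$, $k\ge0$. Then $F/i$ is the Fourier series of a triangular wave, and equals $\omega$ on $[-1,1]$. Equation~(\ref{lemma}) becomes Riesz's formula, and we have
\begin{equation}
\A\equiv\frac{8}{\pi^2}\sum_{k=0}^\infty\frac{(-1)^k}{(2k+1)^2}\,
\big[{\rm P}_{\mu\mu}-{\rm P}_{\bar\mu\bar\mu}\big]_{E=E_k}=2P'(0)=D'(0),
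\label{sum}
\end{equation}
where $E_k=\Delta L/[(2k+1)\pi]$.

Now let $b=0$. At $u=0$ the state $\nu_\mu$ is an eigenvector of the Hamiltonian all along the path, so $P(0)=1$. Since $P\le1$ on both sides of $u=0$, this point is a maximum and $P'(0)=0$. Therefore
\begin{equation}
\boxed{\ \A=0\quad\mbox{if CPT is conserved.}\ }
\label{null}
\end{equation}
No expansion in $\theta_{13}$, $\delta m^2_{21}$ or $V$ has been made. The only input from oscillation data is an upper bound on the largest mass splitting.

The first term of Eq.~(\ref{sum}) sits at $\Delta L/4E=\pi/4$, the point of highest sensitivity found in \cite{datta}. For a path along the Earth's diameter and $\Delta=2.5\times10^{-3}$ eV$^2$, the energies are $E_k\simeq51,\,17,\,10,\,7,\dots$ GeV. The sum thus runs through the matter resonance, and the fake asymmetries cancel between its terms. The vacuum signal, in contrast, adds coherently and gives $\A=-\sin^22\theta\,\sin(\delta b\,L)$.

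\medskip
{\bf The signal in matter :} Take three flavours and $V={\rm diag}(V_e,0,0)$. Suppose first that $b_{e\mu}=b_{e\tau}=0$. At $u=0$ the evolution then leaves the $\mu\tau$ subspace invariant, and the term of first order in $u$ in $S_{\mu\mu}$ involves only the $\mu\tau$ blocks of $M$ and $b$. So $\A$ equals its value in a two-flavour vacuum problem.

In particular, let the only entries of $b$ be $b_{\mu\tau}=b_{\tau\mu}=\delta b/2$, and write the traceless part of the $\mu\tau$ block of $M$ as $\vec m\cdot\vec\sigma/2$. The two-flavour probability is $1-(1-h_z^2/h^2)\sin^2(h/2)$, with $\vec h=u\vec m+\delta b\,L\,\hat x$. Up to $O(u^2)$ this equals $\cos^2[(\delta b\,L+um_x)/2]$. Hence, exactly and for any profile,
\begin{equation}
\A=-\xi\,\sin(\delta b\,L),\qquad \xi=2\,{\rm Re}\,M_{\mu\tau}.
\label{signal}
\end{equation}
For the measured parameters $|\xi|\simeq0.96$. Matter affects neither the null value nor the calibration.

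For a general matrix $b$ we have
\begin{equation}
\A=-4L\,{\rm Re}\big[b_{\mu\tau}M_{\tau\mu}+\kappa\,b_{\mu e}M_{e\mu}\big]+{\cal R},
\qquad|{\cal R}|\le3L^2\|b\|^2 .
\label{general}
\end{equation}
Here $\kappa=|\int_0^1e^{i\Phi}ds|^2$ lies between 0 and 1, and $\Phi(s)=\int_0^{sL}V_e\,dt$.

To derive this, go to the interaction picture with respect to $V$, denoted by a tilde. Let $Q$ project onto the flavours other than $\mu$, and put $\psi(u)=Q\tilde S(u)\nu_\mu$. Then $1-P=\|\psi\|^2$ and $\A=-4\,{\rm Re}\langle\psi(0),\psi'(0)\rangle$. The integral form of Eq.~(\ref{evol}), together with unitarity, gives $\|\psi'(0)\|\le1/2$ and
\[
\psi(0)=-iLQ\!\int_0^1\!\tilde b\,ds\,\nu_\mu+r_0,\qquad
\psi'(0)=-iQ\!\int_0^1\!\tilde M\,ds\,\nu_\mu+r_1,
\]
with $\|r_0\|\le L^2\|b\|^2/2$ and $\|r_1\|\le L\|b\|/2$. The two leading terms give the bracket in Eq.~(\ref{general}). The remaining terms change the scalar product by at most $(\frac14+\frac12)L^2\|b\|^2$, which is the stated bound.

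\medskip
{\bf Uniqueness :} One might hope for further tests when the oscillation parameters and the density are approximately known. Fix three masses, let $\Delta$ be their largest splitting, and take $V={\rm diag}(V_e,0,0)$. Call a finite real measure $w$ a {\it null test} if, for $b=0$, the integral $\int P\,dw$ has one and the same value for all mixing matrices $U$ in some nonempty open set and all profiles uniformly close to some bounded profile $V_0$. Both neighbourhoods may be arbitrarily small. We prove the following.

\smallskip
{\it Every null test has $F(\omega)=\alpha+i\gamma\omega$ on $[-1,1]$. It therefore measures $\alpha P(0)+\gamma\A/2$, for every $b$.}
\smallskip

Expand $S$ in powers of $V$ in the mass basis. Each term is a polynomial in the entries of $U$ and $U^*$. The series converges uniformly for real $u$, even if $U$, $U^*$ and $V$ are continued to bounded complex values. So $\int P\,dw$ is entire in $x$ along any line of bounded profiles $V_0+xV_1$, and it is real analytic on the connected group $U(3)$. Being locally constant, it is constant for all bounded profiles and all $U$. By dominated convergence the same holds in the limit of thin layers, each of which multiplies $\nu_e$ by an arbitrary phase.

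Now choose $U$ so that $\nu_\tau$ is the intermediate mass eigenstate and the other two mix $\nu_e$ and $\nu_\mu$ by an angle $\theta$. At $\theta=0$ we have $P\equiv1$, so the constant is $\int dw$. It follows that $\int|S_{e\mu}|^2dw=0$ for every $\theta$.

Place thin layers at $s_1<s_2$, with $s_0=0$ and $s_3=1$. An empty segment of length $\ell$ contributes the matrix
\[
\cos(u\ell/2)-i\sin(u\ell/2)\,(\sigma_z\cos2\theta+\sigma_x\sin2\theta).
\]
Multiplying the three segments we find, uniformly in $u$,
\[
S_{e\mu}=-\theta\,e^{-iu/2}\sum_{j=1}^3z_ja_j+O(\theta^2),\qquad a_j=e^{ius_j}-e^{ius_{j-1}} .
\]
Here $z_3=1$, while $z_1$ and $z_2$ are independent phases set by the layers. Dividing by $\theta^2$ and letting $\theta\to0$ gives $\sum_{jk}z_jz_k^*\int a_ja_k^*\,dw=0$ for all $z_1,z_2$.

The coefficient of $z_2z_1^*$ must vanish, which means
\[
F(s_2-s_1)+F(s_1)=F(s_2)+F(0)\qquad(0<s_1<s_2<1).
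\]
Thus $F-F(0)$ is additive. It is also continuous, so $F(\omega)=F(0)+\zeta\omega$ on $[0,1]$. The term independent of the phases must vanish too:
\[
0=\sum_j\int|a_j|^2dw=2\sum_j\big[F(0)-{\rm Re}\,F(s_j-s_{j-1})\big]=-2\,{\rm Re}\,\zeta .
\]
Hence $\zeta=i\gamma$. The relation $F(-\omega)=F(\omega)^*$ extends the result to $[-1,1]$, and Eq.~(\ref{lemma}) completes the proof.

There are thus only two independent null tests. The first, $P(0)=1$, is the one probed by TeV neutrinos \cite{ic}. Its violation is at most $L^2\|b\|^2$, so Eq.~(\ref{null}) is the only test linear in $b$. If $b_{\mu e}=b_{\mu\tau}=0$, then $\nu_\mu$ is still an eigenvector at $u=0$ and both tests are passed. The other four components of a traceless $b$ cannot be seen by any linear null test in this channel.

The result also shows why charge information is needed. A single sample with a fixed neutrino fraction $q$ gives access to $\int[qP(u)+(1-q)P(-u)]\,d\sigma(u)$, with $\sigma$ a finite real measure on $u\ge0$. Writing $G(\omega)=\int e^{i\omega u}d\sigma$, we have $F={\rm Re}\,G+i(2q-1)\,{\rm Im}\,G$. A null test with $\gamma\ne0$ would make $G$ a non-constant linear function on $[-1,1]$. But $G$ is analytic in the upper half plane and continuous up to the real axis. By the reflection principle it would equal this linear function throughout the half plane, where it is bounded. No such test exists.

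\section{Calculations}

Equation~(\ref{sum}) uses isolated energies, which extend down to zero. For a detector we need a smooth weight. Let $u_0=\Delta L/2E_{\min}$ be the phase at threshold. Choose $\eta>0$ and $\Lambda\ge1$, put $\rho=\Lambda+\eta$, and define $K=k\,\phi$ with
\begin{equation}
k(u)=\frac{\sin\rho u-\rho u\cos\rho u}{\pi u^2},\qquad
\phi(u)=\frac{u_0}{\sinh\eta u_0}\,\frac{\sin\big(\eta\sqrt{u^2-u_0^2}\big)}{\sqrt{u^2-u_0^2}} .
\label{kernel}
\end{equation}
For perfect resolution $\Lambda=1$. The window $\phi$ is a standard one in sampling theory \cite{knab}. It is even, square integrable and of type $\eta$, with $|\phi|\le\phi(0)=1$ on the real axis.

The Fourier transform of $k$ is $i\omega$ for $|\omega|<\rho$ and zero outside. If $f\in\B_\Lambda$, the product $f\phi$ is square integrable and of type $\rho$. The Paley--Wiener theorem then gives $\int Kf\,du=(f\phi)'(0)=f'(0)$. Since $K$ and $D$ are odd,
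\begin{equation}
\A=2\int_0^\infty K(u)\,D(u)\,du .
\label{smooth}
\end{equation}

For $u>u_0$ we have $|k|\le(\rho^2+u_0^{-2})^{1/2}/\pi u$. Using $|D|\le1$ and $\int_{u_0}^\infty u_0\,du/(u\sqrt{u^2-u_0^2})=\pi/2$, we find that the energies below threshold contribute at most
\begin{equation}
2\int_{u_0}^\infty|KD|\,du\le\frac{(\rho^2+u_0^{-2})^{1/2}}{\sinh\eta u_0}.
\label{tail}
\end{equation}

A cut at high energy, which removes $u<u_1$, has little effect on the null value. Bernstein's inequality \cite{boas}, $\sup|f'|\le\tau\sup|f|$ for $f\in\B_\tau$, gives $|D'''|\le1$. For $b=0$ it follows that $|D|\le u^3/6$. As $|K|\le\rho^3u/3\pi$, the loss is below $\rho^3u_1^5/45\pi$. This is about $10^{-4}$ for $\rho=1.15$ and a cut at 200 GeV on the longest path.

The test also survives a wide class of detector effects. Suppose that an event with reconstructed phase $z>0$ has true phase $\lambda z$, with $0<\lambda\le\Lambda$. Let $\lambda$ and the true path have a joint distribution $g$, which is the same for the two charge samples and for all $z$. Let $q_\pm$ be the neutrino fractions of the two samples; they may depend on $\lambda$ and on the path. The ratios $R_\pm$ of oscillated to unoscillated rates then obey
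\begin{equation}
R_+(z)-R_-(z)=\int(q_+-q_-)\,D(\lambda z)\,dg .
\end{equation}
This function is odd and bounded by 1, and by Eq.~(\ref{type}) it belongs to $\B_\Lambda$. Equations~(\ref{smooth}) and (\ref{tail}) apply to it, with the result $\int(q_+-q_-)\lambda\,\A\,dg$. If CPT holds this is zero, {\it even when $g$ and $q_\pm$ are unknown}. Within this model, energy smearing, an error in the energy scale, angular smearing and charge misidentification only rescale the signal. A statistical separation of the charges \cite{rib} is sufficient, provided the two samples have a common response.

The atmospheric $\nu_e$ flux adds a term $r(u)P_{e\mu}(u)$ to the muon rate, where $r$ is the $\nu_e/\nu_\mu$ flux ratio and $u<0$ again refers to antineutrinos. This channel supplies under 2\% of the events in the simulation of \cite{sahoo}. For $b=0$ and standard matter, $P_{e\mu}\in\B_1$ has a double zero at $u=0$. The term therefore drops out if $r$ is constant or, more generally, belongs to $\B_{\Lambda-1}$.

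For a general $r$, let $\tilde r$ be any approximation from that class. The amplitude for leaving the state $\nu_e$ is at most $\chi|u|$, where $\chi^2=\sum_{\alpha\ne e}|M_{\alpha e}|^2\simeq\sin^2\theta_{13}\cos^2\theta_{13}$. At perfect resolution the shift in Eq.~(\ref{smooth}) is thus bounded by
\begin{equation}
2\int_{-\infty}^\infty|K|\;|r-\tilde r|\;\min(1,\chi^2u^2)\,du .
\label{nue}
\end{equation}
Unlike the matter effect in the survival channel, this remainder does not cancel identically.

We turn to the statistical error. Let $n(u)$ and $\bar n(u)$ be the expected densities of $\mu^-$ and $\mu^+$ events without oscillations, for a given path. We sum over the events above threshold,
\begin{equation}
\hat\A=2\sum_{\mu^-}\frac{K(u_i)}{n(u_i)}-2\sum_{\mu^+}\frac{K(u_i)}{\bar n(u_i)} .
\end{equation}
For Poisson statistics the mean of $\hat\A$ is $\A$, up to the error (\ref{tail}). Its variance is $4\int_0^{u_0}K^2\,[P(u)/n+P(-u)/\bar n]\,du$.

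A flux falling as $E^{-3}$ and a cross section rising as $E$ make $n$ and $\bar n$ constant. Then $N=\pi n$ and $\bar N=\pi\bar n$ count the unoscillated events with $u<\pi$, that is, above the energy of the first oscillation maximum. Parseval's theorem gives
\[
\int k^2du=\frac{\rho^3}{3\pi},\qquad
\int k^2\cos u\,du=\frac1{2\pi}\int_{1-\rho}^{\rho}\omega(\omega-1)\,d\omega=\frac{4\rho^3-6\rho^2+1}{12\pi}.
\]
Since $|\phi|\le1$, we obtain
\begin{equation}
{\rm Var}\,\hat\A\le v\Big(\frac1N+\frac1{\bar N}\Big),\qquad
v=\begin{cases}2\rho^3/3&\mbox{for any }P,\\[1mm](8\rho^3-6\rho^2+1)/12&\mbox{for }P=\cos^2(u/2).\end{cases}
\label{var}
\end{equation}

By the uniqueness result, any other odd weight which gives an exact test with the same normalisation has Fourier transform $i\omega$ on $[-1,1]$. Its square therefore integrates to at least $1/3\pi$, and its worst-case value of $v$, reached for $P\equiv1$, is at least $2/3$. Our weight is within a factor $\rho^3$ of this optimum, and attains it as $\rho\to1$.

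For a numerical estimate we use round, direction-independent fluxes typical of 10--100 GeV \cite{honda}: $E^3\,dN_\nu/dE=0.020$ for $\nu_\mu$ and $0.014$ for $\bar\nu_\mu$, in GeV$^2$cm$^{-2}$s$^{-1}$sr$^{-1}$. The cross sections per nucleon are $\sigma/E=0.677$ and $0.334$, in units of $10^{-38}$ cm$^2$/GeV \cite{pdg}. We take $\Delta=2.5\times10^{-3}$ eV$^2$, $E_{\min}=1$ GeV and $\eta=0.15$.

We keep the up-going paths $L=cL_\oplus$ with $1/2\le c\le1$, where $L_\oplus=6.46\times10^{22}$ GeV$^{-1}$ is the Earth's diameter. The first oscillation maximum lies at $25.7\,c$ GeV. Let $X$ be the product of efficiency and exposure in kT-yr; one kT-yr is $1.90\times10^{40}$ nucleon seconds. Per unit $c$ we then have
\begin{equation}
N=0.629\,X/c,\qquad\bar N=0.217\,X/c,\qquad(1/N+1/\bar N)^{-1}=0.161\,X/c .
\label{rates}
\end{equation}

\section{Results and Discussions}

For small $\delta b\,L$, each path gives an estimate $-\hat\A/\xi L$ of $\delta b$. Combining the paths with weights proportional to $c\,dc$, we find from Eqs.~(\ref{signal}), (\ref{var}) and (\ref{rates}) that
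\begin{equation}
\sigma(\delta b)=\left[\int_{1/2}^1(\xi cL_\oplus)^2\,\frac{0.161X}{v\,c}\,dc\right]^{-1/2}
=6.6\times10^{-23}\,\sqrt{\frac vX}\ {\rm GeV}.
\label{reach}
\end{equation}
Table~\ref{tab} evaluates this in three cases. The last row allows the true phase to exceed the reconstructed one by up to 50\%, with $\langle\lambda\rangle=1$ and the rates (\ref{rates}) unchanged.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $v$ & $X=200$ & $X=10^4$ & $X_{\rm IC}$\\
\hline
$\Lambda=1$, $P=\cos^2(u/2)$ & 0.44 & 3.1 & 0.43 & 320\\
$\Lambda=1$, any $P$ & 1.01 & 4.7 & 0.66 & 740\\
$\Lambda=1.5$, any $P$ & 3.0 & 8.0 & 1.1 & 2200\\
\hline
\end{tabular}
\caption{\label{tab}\em The statistical error on $\delta b$, in units of $10^{-24}$ GeV, for two effective exposures. $X_{\rm IC}$ is the effective exposure (in kT-yr) at which $1.645\,\sigma$ falls below the IceCube limit of $4.0\times10^{-24}$ GeV.}
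\end{table}

The detector of \cite{datta}, with 400 kT-yr at 50\% efficiency, has $X=200$. Its $3\sigma$ reach is then between $0.9\times10^{-23}$ and $2.4\times10^{-23}$ GeV, compared with the $3\times10^{-23}$ GeV found there with matter neglected. At $X=10^4$ the 90\% C.L. sensitivity is better than the IceCube limit by a factor of two to five.

The gain in exposure is not cut off by uncertainty in the survival-channel matter effect. With our inputs $\eta u_0=12.1\,c$, so the bound (\ref{tail}) is close to $2\rho\,e^{-12.1c}$. Averaged with the same weights, it limits the fake value of $\delta b$ to
\begin{equation}
\frac{2\rho}{(3/8)\,|\xi|L_\oplus}\int_{1/2}^1e^{-12.1c}\,dc<3\times10^{-26}\ {\rm GeV}
\end{equation}
in all three cases. This is two orders of magnitude below the present limit. The bound on $\A$ from which it follows holds for every density profile and all mixing parameters.

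These figures are analytic estimates. We have analysed no data and we set no new experimental limit. At equal exposure, a fit which assumes a model of the Earth \cite{sahoo} should have a similar or smaller statistical error. What the sum rule adds is a null value which does not depend on that model.

Some effects lie outside Eq.~(\ref{reach}). The densities $n$ and $\bar n$ have been taken as known. Above a few GeV they can be measured with down-going events at the mirror angle \cite{mono}, which to leading order at most doubles the variance. The $\nu_e$ remainder (\ref{nue}) must be bounded or subtracted, as must muons from $\tau$ decay and any response outside the model of Section~3. Non-standard interactions which change muon flavour would also violate Eq.~(\ref{null}); they can be told apart from $b$ with core-crossing paths \cite{nsi}. Finally, a sterile neutrino is covered only if $\Delta$ is raised to include its mass, which moves the test to higher energies.

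\medskip
{\bf Conclusions :} The comparison of $\nu_\mu$ and $\bar\nu_\mu$ survival can be made into an exact test of CPT in the presence of matter. The difference at any one energy is contaminated by the Earth, but the sum (\ref{sum}) vanishes for every density profile, and it retains the full signal of the two-flavour vacuum analysis. It is the only linear null test in this channel which responds to $b$ at first order, and a single charge-blind sample of fixed composition cannot provide it. It can be measured by giving each event the weight (\ref{kernel}), with a statistical error which reaches the $10^{-24}$ GeV level at effective exposures of a few to ten megaton-years.

\end{document}
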